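# Bounding Leray Numbers via Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nerves of convex sets in $\mathbb R^d$ have bounded Leray number, and many Helly-type theorems follow from this fact alone. We show that convexity can be replaced by a bound on Betti numbers. Suppose that in a finite family of subsets of $\mathbb R^d$, the first $\lceil d/2\rceil$ reduced mod 2 Betti numbers of every intersection are at most $b$. Then the Leray number of the nerve is bounded in terms of $d$ and $b$. This proves the Euclidean case of a conjecture of Goaoc, Holmsen and Patáková, and none of these Betti numbers can be omitted. The theorem extends to every manifold with finite middle Betti number. The proof also shows that such a manifold excludes a homological minor of half its dimension, with no connectivity assumption.

## 1 Introduction

The intersection pattern of a family of sets is recorded by a simplicial complex, its *nerve*. For convex sets in $\mathbb R^d$, no induced subcomplex of the nerve has homology in dimension $d$ or higher, and one says that the *Leray number* is at most $d$. A bound on the Leray number is a particularly strong form of Helly's theorem. It implies the colorful and matroidal Helly theorems [13], a sharp fractional Helly theorem and the $(p,q)$-theorem [1].

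Helly's theorem itself survives far beyond convexity. Goaoc, Paták, Patáková, Tancer and Wagner [7] bounded the Helly number of a family in $\mathbb R^d$ assuming only that the first $\lceil d/2\rceil$ Betti numbers of all intersections are bounded. Goaoc, Holmsen and Patáková [5] conjectured that the Leray number is bounded as well, for these families and more generally in complexes with a forbidden homological minor.

We prove this conjecture for families in Euclidean spaces and in compact manifolds (Theorem 3). The sets can be arbitrary. Two limitations should be stated at the outset. We do not settle the conjecture for arbitrary complexes with a forbidden homological minor. Also, our bound is not explicit, except when the relevant Betti numbers vanish (Proposition 5).

**Families with Bounded Betti Numbers** The proof in [7] uses Ramsey's theorem to construct a chain map into the given sets, and then applies a homological van Kampen–Flores theorem. Patáková [19] extended this method to Radon numbers. Together with work of Holmsen and Lee [11], this gives a fractional Helly theorem, whose order was reduced to the optimal one in [5].

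On a manifold, the method requires a forbidden homological minor of half the dimension. The existence of such minors was raised in [19, Problem 3] and [5]. Avvakumov, Bin and Goaoc [2] recently established it for compact PL manifolds under a connectivity assumption. Theorem 4 gives it for all manifolds with finite middle Betti number.

**Comparison with Other Bounds on Leray Numbers** The earlier bounds that we know of assume that homology groups *vanish*.

- Kalai and Meshulam [14] and Colin de Verdière, Ginot and Goaoc [4] treat intersections with boundedly many acyclic components. In [4], acyclicity may fail for small subfamilies.
- Holmsen, Kim and Lee [10] treat planar families whose nonempty intersections are connected.

The known Helly-type conclusions do not formally imply our result. Flag complexes without induced squares satisfy the Helly and colorful Helly theorems with number 2, yet they can have homology in arbitrarily high dimension [12].

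**Far Pairs and Proof Synopsis** Call two faces of the nerve *far* if their union is not a face. Far faces correspond to disjoint intersections. The far pairs form a space with a free involution, and we measure this space by its $\mathbb Z_2$-index. The proof has three steps.

1. A $D$-dimensional hole in the nerve forces the index to be at least $D$.
2. We try to map the $\lceil d/2\rceil$-skeleton of the subdivided nerve into the given sets. The obstructions are cohomology classes with coefficients of rank at most $b$. We kill them by changing the domain, in such a way that the index remains large.
3. If the index is large, two far simplices must have intersecting images. This is impossible.

**Proof Techniques** Our argument loosely resembles the decomposition that Siu, Samorodnitsky, Yu and He [22] used for preferential attachment clique complexes. They build a complex in stages. By the Mayer–Vietoris sequence, each new hole then comes from a cycle in a link, and the links have bounded Betti numbers.

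In our proof, passing repeatedly from a cycle to its links gives the first step. Building a space in stages gives the second step. There, the stages are indexed by the number of independent obstructions that a simplex carries. The number of stages therefore depends on $b$, and not on the size of the family.

Within a single stage, we replace Ramsey's theorem by a nilpotence theorem of Lannes [15], which descends from work of Quillen [20]. The construction in Section 7 is a homological version of Grünbaum's observation that every polytope refines a simplex [8]. The third step follows Volovikov [24] and the strategy of [6], which first makes a map homologically trivial. It also uses a chain-level form of the constraint method [3].

**Paper Outline** Section 2 states the results and Section 3 collects background. Section 4 contains the decomposition result, from which we derive Theorem 3 in Section 5. Section 6 proves Theorem 4 and Proposition 5. Section 7 proves the lower bound on the index, and Section 8 lists open questions.

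## 2 Basic Definitions and Main Results

All chains and cochains have coefficients in $\mathbb F=\mathbb Z/2\mathbb Z$. Homology of spaces is singular. We write $\beta_i$ and $\tilde\beta_i$ for Betti numbers and reduced Betti numbers. A *manifold* is a second countable Hausdorff topological manifold. It may have boundary, and it need not be compact or connected.

**Nerves and Minors** For a family $\mathcal F=\{F_1,\dots,F_n\}$ and a nonempty $J\subseteq[n]$, let $F_J=\bigcap_{i\in J}F_i$.

**Definition 1 (Nerve and Leray Number).** The nerve $N(\mathcal F)$ is the simplicial complex whose nonempty faces are the sets $J$ with $F_J\ne\emptyset$. The Leray number $L(N)$ of a complex $N$ is the least $\ell\ge0$ such that $\tilde H_i(N')=0$ for every induced subcomplex $N'$ and every $i\ge\ell$.

**Definition 2 (Homological Almost-Embedding; see [2, 7]).** A homological almost-embedding of a simplicial complex $K$ in a space $M$ is a chain map from the simplicial chains of $K$ to the singular chains of $M$ with two properties. Each vertex is sent to a sum of an odd number of points, and disjoint faces are sent to chains with disjoint supports. If such a map exists, $K$ is a *homological minor* of $M$.

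**Main Results** Throughout, $m\ge1$ and $b\ge0$ are integers.

**Theorem 3.** *There is a constant $L(m,b)$ with the following property. Let $M$ be a manifold of dimension at most $2m$ with $\beta_m(M)\le b$. Let $\mathcal F$ be a finite family of subsets of $M$ such that*
$$\tilde\beta_i(F_J)\le b\qquad\text{for all nonempty }J\text{ and all }0\le i<m.$$
*Then $L(N(\mathcal F))\le L(m,b)$.*

For $M=\mathbb R^d$ one takes $m=\lceil d/2\rceil$. This range of Betti numbers is optimal. If any one of them is left uncontrolled, the Helly number can be arbitrarily large [7], and the Helly number is at most $L(N(\mathcal F))+1$.

Let $\Delta_n^{(m)}$ denote the $m$-skeleton of the $n$-simplex $\Delta_n$.

**Theorem 4.** *There is an integer $n=n(m,b)$ such that $\Delta_n^{(m)}$ is not a homological minor of any manifold $M$ with $\dim M\le 2m$ and $\beta_m(M)\le b$.*

In the boundary case $b=0$, our argument gives the exact constant. The case $m=1$ is essentially the planar result of [10].

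**Proposition 5.** *For $M=\mathbb R^{2m}$ and $b=0$, the best possible bound in Theorem 3 is $2m+1$.*

Known results on Leray numbers [1, 13] now give the following.

**Corollary 6.** *Let $\mathcal F=\{F_1,\dots,F_n\}$ be as in Theorem 3, and let $L=L(m,b)$.*

- *Consider a matroid on $[n]$ whose independent sets all lie in $N(\mathcal F)$. Then some face $J$ of $N(\mathcal F)$ has a complement $[n]\setminus J$ of rank at most $L$.*
- *If $n>L$ and at least an $\alpha$-fraction of the $(L+1)$-tuples intersect, then some $\lfloor(1-(1-\alpha)^{1/(L+1)})n\rfloor$ members have a common point.*

## 3 Preliminaries

Sections 3.1 and 3.2 recall known results. Section 3.3 introduces the spaces on which our argument takes place.

### 3.1 The Index

Let $\mathbb Z_2=\{1,\tau\}$. Let $\Omega$ be the standard free resolution of $\mathbb F$ over $\mathbb F[\mathbb Z_2]$, with generators $w_r$ and $\partial w_r=(1+\tau)w_{r-1}$.

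Let $E$ be a nonnegatively graded chain complex with an action of $\mathbb Z_2$ and an invariant augmentation $\epsilon$. Put $H^\tau_k(E)=H_k(\Omega\otimes_{\mathbb Z_2}E)$. The augmentation induces a functional
$$u^k:H_k^\tau(E)\to H_k^\tau(\mathbb F)=\mathbb F.$$
The *index* $\operatorname{ind}E$ is the supremum of the $k$ with $u^k\neq0$, or $-1$ if there is none. It is unchanged by equivariant quasi-isomorphisms that preserve the augmentation.

For the chains of a simplicial set $Z$ with a free involution, $u^k$ is the $k$th power of the class $u\in H^1(Z/\tau)$ of the double cover. A $k$-sphere with a free involution has index $k$.

We call $E$ *free* if it has a basis that $\tau$ permutes freely. Every invariant cycle $x$ can then be written as $x=y+\tau y$. Define $\nu(x)=\epsilon(y)$ in dimension $0$, and $\nu(x)=\nu(\partial y)$ in positive dimensions.

**Proposition 7 (Yang [25]).** *If $E$ is free, then $\nu$ is well defined and linear, and $\operatorname{ind}E\ge k$ if and only if some invariant $k$-cycle $x$ has $\nu(x)=1$.*

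It follows from the definition that if an equivariant chain map between free complexes multiplies the augmentation by $t\in\mathbb F$, then it multiplies $\nu$ by $t$.

We will also use the *deleted product* of $\Delta_{k+1}$, which is the union of the products of its pairs of disjoint faces. It is a $k$-sphere, on which exchanging the factors acts freely [16].

**Proposition 8 (Section 1 of [18]).** *Let $C$ be a chain complex, and let $\tau$ exchange the factors of $C\otimes C$. Then $H^\tau_*(C\otimes C)$ is spanned by the classes $w_0\otimes x\otimes y$ and $w_r\otimes x\otimes x$, for homogeneous $x,y\in H_*(C)$. These classes are natural in $C$, and $x\mapsto w_r\otimes x\otimes x$ is linear.*

### 3.2 Simplicial Sets

We use unnormalized chains $C(Q)$ of simplicial sets, and $C_{\le j}(Q)$ denotes their part in dimensions at most $j$. The classifying simplicial set of a category or group $Y$ is denoted by $BY$. We need the following standard facts; see [17].

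- The shuffle map $C(Q)\otimes C(Q')\to C(Q\times Q')$ is a natural quasi-isomorphism, and it commutes with exchanging the factors.
- If $\Delta Q$ is the category of simplices of $Q$, then the last-vertex map $B(\Delta Q)\to Q$ is a weak equivalence [9, Theorem 18.9.3].
- For $j\ge1$, a class in $H^j(Q)$ classifies a principal $K(\mathbb F,j-1)$-bundle over $Q$. A map to $Q$ lifts to this bundle if and only if it pulls the class back to zero. We take $K(\mathbb F,j-1)$ to be a simplicial group that is finite in each dimension.

The only deep input is the following.

**Proposition 9 (Lannes).** *Let $X$ be a connected Kan complex whose homotopy groups are finite $2$-groups, only finitely many of them nontrivial. If $u\in H^1(X)$ is not nilpotent, then some map $B\mathbb Z_2\to X$ pulls $u$ back to the generator.*

*Proof.* We combine two results from [15]; see also Section 3.8 and Theorem 8.1.1 of [21]. First, $H^*(B\mathbb Z_2)$ is an injective object in the category of unstable algebras over the Steenrod algebra. Second, suppose $X$ is connected and nilpotent, with finite fundamental group and cohomology of finite type. Then every morphism of unstable algebras $H^*(X)\to H^*(B\mathbb Z_2)$ is induced by a map.

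Our $X$ satisfies these conditions. Since $u$ is not nilpotent, $\mathbb F[u]\subseteq H^*(X)$ is an unstable subalgebra isomorphic to $H^*(B\mathbb Z_2)$. Extend this isomorphism to $H^*(X)$ by the first result, and realize the extension by the second. ∎

### 3.3 Models of a Nerve

Fix a simplicial complex $N$ with vertices in $[n]$.

**Definition 10 (Model).** A model of $N$ is a simplicial set $Q$ covered by simplicial subsets $Q_1,\dots,Q_n$, such that $Q_J=\bigcap_{i\in J}Q_i$ is empty whenever $J\notin N$.

- The *label* of a simplex $\xi$ is $\lambda(\xi)=\{i:\xi\in Q_i\}$. It is a nonempty face of $N$.
- Two simplices $\xi,\xi'$ are *far* if $\lambda(\xi)\cup\lambda(\xi')\notin N$.
- A *morphism* $Q'\to Q$ is a simplicial map that sends each $Q'_i$ into $Q_i$.

Labels can only grow when we pass to a face or apply a morphism. Any simplicial set that maps to $Q$ becomes a model by taking preimages of the $Q_i$. We then say that it has the *induced labels*.

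Let
$$\operatorname{Far}(Q)=\bigcup Q_I\times Q_J,\qquad E(Q)=\sum C(Q_I)\otimes C(Q_J),$$
where $I,J$ range over nonempty sets with $I\cup J\notin N$. No simplex is far from itself, so exchanging the factors acts freely on both.

The pieces in each expression are closed under intersection. Adding them one at a time, the Mayer–Vietoris sequence shows that the shuffle map $E(Q)\to C(\operatorname{Far}(Q))$ is a quasi-isomorphism. We define
$$\operatorname{ind}Q:=\operatorname{ind}\operatorname{Far}(Q)=\operatorname{ind}E(Q).$$
The same argument shows that
$$\operatorname{ind}Q'=\operatorname{ind}Q\quad\text{if a morphism restricts to weak equivalences }Q'_J\to Q_J\text{ for all }J\neq\emptyset. \tag{1}$$

The next result is the first step of the synopsis. We prove it in Section 7.

**Proposition 11.** *If $D\ge1$ and $H_D(N)\ne0$, then $N$ has a model of index at least $D$.*

## 4 A Decomposition Result

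In this section we split a model into boundedly many stages. On each stage, a given obstruction becomes an ordinary cohomology class with local coefficients.

A *coefficient system* $W$ assigns a vector space $W(J)$ to each nonempty face of $N$, together with compatible linear maps $W(J)\to W(I)$, written $x\mapsto x|_I$, for $I\subseteq J$. Its *rank* is the maximum of $\dim W(J)$. The main example is $W(J)=\tilde H_i(F_J)$.

A *$j$-cochain* $\eta\in C^j(Q;W)$ assigns an element of $W(\lambda(\xi))$ to each $j$-simplex $\xi$. Coboundaries, and pullbacks along a morphism $f$, are given by
$$(\delta\eta)(\xi)=\sum_i\eta(d_i\xi)|_{\lambda(\xi)},\qquad (f^*\eta)(\xi)=\eta(f\xi)|_{\lambda(\xi)}.$$

**Proposition 12.** *Let $Q$ be a model, let $W$ have rank at most $b$, and let $\omega\in C^j(Q;W)$ be a cocycle. Then there are morphisms of models $f^{(r)}:Q^{(r)}\to Q$, for $0\le r\le b$, with the following properties.*

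- *If $h\ge1$ and $\operatorname{ind}Q^{(r)}<h$ for all $r$, then $\operatorname{ind}Q<(2b+1)h$.*
- *There are a local system $V^{(r)}$ of rank $r$ on $Q^{(r)}$ and a class $\omega^{(r)}\in H^j(Q^{(r)};V^{(r)})$ such that the following holds. If a simplicial map $g:Q'\to Q^{(r)}$ satisfies $g^*\omega^{(r)}=0$, and $Q'$ has the induced labels, then $(f^{(r)}g)^*\omega$ is a coboundary.*

One might try to define the stages by $\dim W(J)$. This fails because the dimension is not monotone in $J$.

**Example 13.** Let $F_1=[0,5]$, $F_2=[0,1]\cup[2,5]$, $F_3=[2,5]$ and $F_4=[2,3]\cup[4,5]$. Along the faces $\{1\}\subset\{1,2\}\subset\{1,2,3\}\subset\{1,2,3,4\}$, the number $\tilde\beta_0(F_J)$ takes the values $0,1,0,1$. This pattern can be continued indefinitely.

We therefore count only the part of $W(J)$ that $\omega$ actually uses on a given simplex.

*Proof of Proposition 12.* We first subdivide $Q$. Let $Y$ be the category whose objects are the pairs $(J,\xi)$, where $\xi$ is a simplex of $Q$ and $\emptyset\ne J\subseteq\lambda(\xi)$. There are arrows $(J,\xi)\to(J',\xi')$ only if $J\subseteq J'$, and they are then the simplicial operators $\alpha$ with $\xi=\alpha^*\xi'$.

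Give the simplex $(J_0,\xi_0)\to\dots\to(J_s,\xi_s)$ of $BY$ the label $J_0$. This makes $BY$ a model. Forgetting the sets $J_i$ and applying the last-vertex map gives a simplicial map $f:BY\to Q$. It sends the simplex above to one of the form $\alpha^*\xi_s$, whose label contains $J_s\supseteq J_0$. So $f$ is a morphism.

The subset $(BY)_J$ is the classifying simplicial set of the full subcategory on the objects $(J',\xi)$ with $J'\supseteq J$. The forgetful functor from this subcategory to $\Delta Q_J$ has the left adjoint $\xi\mapsto(J,\xi)$. Hence $(BY)_J\to Q_J$ is a weak equivalence, and (1) gives $\operatorname{ind}BY=\operatorname{ind}Q$.

Next we define the stages. Let
$$V(J,\xi)=\operatorname{span}\{\omega(\alpha^*\xi)|_J:\ \alpha^*\xi\text{ is a }j\text{-simplex}\}\subseteq W(J).$$
For every arrow $(J,\xi)\to(J',\xi')$ we have
$$V(J,\xi)\subseteq V(J,\xi')=V(J',\xi')|_J. \tag{2}$$
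Thus $\dim V$ never decreases along an arrow. Let $Y^{(r)}$ be the full subcategory on the objects with $\dim V=r$. Let $Q^{(r)}=BY^{(r)}$, with the labels of $BY$, and let $f^{(r)}$ be the restriction of $f$.

We prove the second claim. For an arrow of $Y^{(r)}$, the inclusion in (2) must be an equality, and restriction maps $V(J',\xi')$ isomorphically onto $V(J,\xi)$. So $V$ defines a local system $V^{(r)}$ of rank $r$ on $Q^{(r)}$.

We evaluate cochains with local coefficients at the first vertex of a simplex. Then $C^*(Q^{(r)};V^{(r)})$ is a subcomplex of $C^*(Q^{(r)};W)$. On a $j$-simplex $(J_0,\xi_0)\to\dots\to(J_j,\xi_j)$ of $Q^{(r)}$, the value of $f^*\omega$ has the form
$$\omega(\alpha^*\xi_j)|_{J_0}\in V(J_j,\xi_j)|_{J_0}=V(J_0,\xi_0).$$
So $f^*\omega$ is a cocycle of this subcomplex. Let $\omega^{(r)}$ be its class. For any $g:Q'\to Q^{(r)}$ with induced labels, $C^*(Q';g^*V^{(r)})$ is likewise a subcomplex of $C^*(Q';W)$. The second claim follows.

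We now prove the first claim. The function $(y,y')\mapsto\dim V(y)+\dim V(y')$ is monotone, so it defines a $\tau$-invariant simplicial map $\operatorname{Far}(BY)\to\Delta_{2b}$. The preimage of the vertex $t\in\{0,\dots,2b\}$ is the disjoint union of the simplicial sets
$$Z_{r,r'}=\operatorname{Far}(BY)\cap(Q^{(r)}\times Q^{(r')}),\qquad r+r'=t.$$
If $r\ne r'$, then $\tau$ exchanges $Z_{r,r'}$ with $Z_{r',r}$, and so $u$ vanishes on their image in the quotient. On the image of $Z_{r,r}=\operatorname{Far}(Q^{(r)})$ we have $u^h=0$ by assumption.

Let $O_t\subseteq|\operatorname{Far}(BY)|/\tau$ be the preimage of the open star of $t$. Shrinking the barycentric coordinates of the vertices that do not lie over $t$ deforms $O_t$ onto the preimage of $t$. Hence $u^h=0$ on $O_t$.

Now add the sets $O_t$ one at a time. If two classes vanish on two open sets respectively, then their product vanishes on the union. By induction, $u^{(t+1)h}=0$ on $O_0\cup\dots\cup O_t$. Taking $t=2b$ gives the first claim. ∎

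## 5 Proof of Theorem 3

We first show that a class with constant coefficients can be killed while the index stays large. None of the constants in this section depends on $N$.

**Lemma 14.** *For all $j,k\ge1$ there is a constant $\kappa_0(j,k)$ with the following property. Let $Q$ be a model with $\operatorname{ind}Q\ge\kappa_0(j,k)$, and let $Q'\to Q$ be a principal $K(\mathbb F,j-1)$-bundle with the induced labels. Then $\operatorname{ind}Q'\ge k$.*

*Proof.* Let $\Gamma=K(\mathbb F,j-1)$ and $G=(\Gamma\times\Gamma)\rtimes\mathbb Z_2$, where $\tau$ exchanges the factors. We will construct a space $X$, depending only on $j$ and $k$, that receives a map from every potential counterexample.

Let $\bar R\to B\mathbb Z_2$ be the principal bundle classified by $u^k$, and let $R\to\bar R$ be the pullback of the universal double cover. Then $R$ is a Kan complex homotopy equivalent to $K(\mathbb F,k-1)$. By the lifting criterion of Section 3.2, a simplicial set with a free involution maps equivariantly to $R$ if and only if its index is less than $k$.

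Let $\Theta=\operatorname{Map}_{\mathbb Z_2}(G,R)$, with $G$ acting through right multiplication on itself. For a simplicial set $Z$ with an action of $G$, evaluation at the identity gives a bijection
$$\{G\text{-maps }Z\to\Theta\}\cong\{\mathbb Z_2\text{-maps }Z\to R\}. \tag{3}$$
Let $X=EG\times_G\Theta$, and let $u\in H^1(X)$ be the class defined by the quotient map $G\to\mathbb Z_2$.

As a simplicial set, $\Theta\cong\operatorname{Map}(\Gamma\times\Gamma,R)$, so $\pi_i(\Theta)\cong H^{k-1-i}(\Gamma\times\Gamma)$. The fibration $\Theta\to X\to BG$ then shows that $X$ has finitely many components, and that each of them satisfies the hypotheses of Proposition 9.

We claim that $u$ is nilpotent on $X$. Otherwise, Proposition 9 gives a map $B\mathbb Z_2\to X$ that pulls $u$ back to the generator. Pulling back $EG\times\Theta\to X$, we obtain a principal $G$-bundle $P\to B\mathbb Z_2$ with a $G$-map to $\Theta$. By (3), there is a $\mathbb Z_2$-map $P\to R$.

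The quotient $\Sigma=P/(\Gamma\times\Gamma)$ is the connected double cover of $B\mathbb Z_2$, so it is contractible. Let $P_1=P/(1\times\Gamma)$ and $P_2=P/(\Gamma\times1)$. These are principal $\Gamma$-bundles over $\Sigma$, and they are exchanged by $\tau$. Moreover,
$$P=P_1\times_\Sigma P_2,\qquad \tau(p_1,p_2)=(\tau p_2,\tau p_1).$$
Since $\Sigma$ is contractible, $P_1$ has a section $s$. Then
$$x\mapsto\big(s(x),\,\tau s(\tau x)\big)$$
is a $\mathbb Z_2$-map $\Sigma\to P$. Composing it with $P\to R$ gives $\operatorname{ind}\Sigma<k$, whereas $\Sigma$ has infinite index. This proves the claim.

Choose $\kappa_0=\kappa_0(j,k)$ with $u^{\kappa_0}=0$ on $X$, and suppose that $\operatorname{ind}Q'<k$. The group $G$ acts freely on $\operatorname{Far}(Q')$, and the quotient by $\Gamma\times\Gamma$ is $\operatorname{Far}(Q)$. There is a $\mathbb Z_2$-map $\operatorname{Far}(Q')\to R$, and hence by (3) a $G$-map to $\Theta$. We obtain maps
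$$\operatorname{Far}(Q)/\tau\ \xleftarrow{\ \simeq\ }\ EG\times_G\operatorname{Far}(Q')\longrightarrow X$$
that respect the classes $u$. Therefore $\operatorname{ind}Q<\kappa_0$. ∎

The decomposition result extends this to arbitrary coefficient systems.

**Lemma 15.** *For all $j,k\ge1$ and $b\ge0$ there is a constant $\kappa(j,b,k)$ with the following property. Let $Q$ be a model with $\operatorname{ind}Q\ge\kappa(j,b,k)$, let $W$ have rank at most $b$, and let $\omega\in C^j(Q;W)$ be a cocycle. Then there is a morphism $f:Q'\to Q$ such that $\operatorname{ind}Q'\ge k$ and $f^*\omega$ is a coboundary.*

*Proof.* Let $k_0=k$ and $k_{i+1}=\max\{k_i,\kappa_0(j,k_i)\}$, and put $\kappa(j,b,k)=(2b+1)k_b$. By Proposition 12, some $Q^{(r)}$ has index at least $k_b$, and it suffices to kill $\omega^{(r)}$.

Let $\hat Q\to Q^{(r)}$ be the covering whose fibers are the sets of complete flags in the fibers of $V^{(r)}$. Its degree $\prod_{i=1}^r(2^i-1)$ is odd. Hence
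$$\operatorname{Far}(\hat Q)/\tau\to\operatorname{Far}(Q^{(r)})/\tau$$
is also a covering of odd degree. By transfer it is injective in cohomology, so $\operatorname{ind}\hat Q\ge k_b$.

On $\hat Q$, the local system has a filtration $0=V_0\subset\dots\subset V_r$ whose quotients have rank one. Over $\mathbb F$, such quotients are constant.

Suppose that the pullback of $\omega^{(r)}$ comes from a class with coefficients in $V_i$, where $i\ge1$. Pass to the principal bundle classified by the image of that class in $H^j(\,\cdot\,;V_i/V_{i-1})$. This image vanishes on the bundle. By the long exact sequence, the class there comes from coefficients in $V_{i-1}$.

After $r\le b$ such steps the class is zero. By Lemma 14, the index is still at least $k_0=k$. ∎

We next use this lemma to map a model into the given sets.

**Definition 16 (Carrier and Realization).** A *carrier* in $M$ assigns a subset $F_J\subseteq M$ to each nonempty face of $N$, such that $F_J\subseteq F_I$ when $I\subseteq J$, and $F_I\cap F_J=\emptyset$ when $I\cup J\notin N$.

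A *$j$-realization* of a model $Q$ is an augmentation-preserving chain map $\phi:C_{\le j}(Q)\to C(M)$ such that each $\phi(\xi)$ is supported in $F_{\lambda(\xi)}$.

The intersections of a family form a carrier for its nerve. If $\phi$ is a realization of $Q$ and $f:Q'\to Q$ is a morphism, then $\phi f$ is a realization of $Q'$.

**Lemma 17.** *For every $k\ge1$ there is a constant $\kappa_1(m,b,k)\ge1$ with the following property. Consider a carrier of nonempty sets with $\tilde\beta_i(F_J)\le b$ for $0\le i<m$. If $N$ has a model of index at least $\kappa_1(m,b,k)$, then it has a model of index at least $k$ that admits an $m$-realization.*

*Proof.* Let $h_m=k$ and $h_j=\kappa(j+1,b,h_{j+1})$, and put $\kappa_1=h_0$. We construct, by induction on $j$, a model of index at least $h_j$ with a $j$-realization. For $j=0$, send each vertex $\xi$ to a point of $F_{\lambda(\xi)}$.

Suppose that $j<m$ and that $\phi$ is a $j$-realization of $Q$. Let $W(J)=\tilde H_j(F_J)$. For a $(j+1)$-simplex $\xi$, let
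$$\omega(\xi)=[\phi(\partial\xi)]\in W(\lambda(\xi)).$$
This is a cocycle because $\partial\partial=0$. By Lemma 15, after passing to a model of index at least $h_{j+1}$, we may assume that $\omega=\delta\eta$.

For each $j$-simplex $\zeta$, add to $\phi(\zeta)$ a reduced cycle in $F_{\lambda(\zeta)}$ that represents $\eta(\zeta)$. The result is again a $j$-realization. Now $\phi(\partial\xi)$ bounds in $F_{\lambda(\xi)}$ for every $(j+1)$-simplex $\xi$. Define $\phi(\xi)$ to be any chain in $F_{\lambda(\xi)}$ with this boundary. ∎

The last lemma is where the dimension of $M$ enters.

**Lemma 18.** *There is a constant $\kappa_2(m,b)\ge1$ with the following property. Let $M$ be a manifold with $\dim M\le2m$ and $\beta_m(M)\le b$. Then every model that admits an $m$-realization for some carrier in $M$ has index less than $\kappa_2(m,b)$. If $M=\mathbb R^{2m}$, the index is at most $2m$.*

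*Proof.* After attaching an open collar and multiplying by a Euclidean space, we may assume that $M$ has dimension $2m$ and no boundary.

Let $M^*$ be the complement of the diagonal in $M\times M$. The pair $(M\times M,M^*)$ has no cohomology below dimension $2m$. In dimension $2m$ it has a unique class that is nonzero over every coordinate ball, the Thom class [23, Section 6.2]. By uniqueness, this class is $\tau$-invariant. The spectral sequence of the Borel construction therefore lifts it to an equivariant class $U$.

Over a coordinate ball, $U$ is the Thom class of $2m$ copies of the sign representation. So its restriction to any point of the diagonal is $u^{2m}$.

Through the shuffle map, we regard $U$ as a functional on $H^\tau_{2m}(C(M)\otimes C(M))$. By Proposition 8, the formula
$$\theta_i(x)=U(w_{2m-2i}\otimes x\otimes x),\qquad x\in H_i(M),\quad 0\le i<m,$$
defines linear functionals. The previous paragraph shows that $\theta_0=\epsilon$.

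Call an $m$-realization $\phi$ of $Q$ *inessential* if it sends every $m$-cycle to a boundary in $M$, and $\theta_i\phi_*=0$ on $H_i(Q)$ for $0<i<m$. In $\mathbb R^{2m}$, every $m$-realization is inessential.

*Step 1: a model with an inessential realization has index at most $2m$.*

Let $C=C_{\le m}(Q)$. We claim that
$$U\circ(\phi\otimes\phi)_*=u^{2m}\qquad\text{on }H_{2m}^\tau(C\otimes C). \tag{4}$$
We check this on the spanning classes of Proposition 8.

- For $w_0\otimes x\otimes y$, both $x$ and $y$ have dimension $m$, so both sides vanish.
- For $w_{2m-2i}\otimes x\otimes x$ with $0<i<m$, both sides vanish.
- For $w_{2m}\otimes x\otimes x$, both sides equal $\epsilon(x)$.

Let $E'=E(Q)\cap(C\otimes C)$. Far simplices have images with disjoint supports. So $\phi\otimes\phi$, followed by the shuffle map, sends $E'$ into $C(M^*)$, where $U$ vanishes. By (4), the functional $u^{2m}$ is zero on $H^\tau_{2m}(E')$, and so $\operatorname{ind}E'<2m$.

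Suppose that $\operatorname{ind}Q\ge2m+1$. Then $E(Q)$ contains an invariant $(2m+1)$-cycle $x$ with $\nu(x)=1$. In each term of $x$, exactly one factor has dimension at most $m$. Let $y$ be the sum of the terms in which this is the second factor, so that $x=y+\tau y$.

All second factors in $\partial y$ have dimension at most $m$. Since $\partial y$ is invariant, so do all first factors. Hence $\partial y$ is an invariant $2m$-cycle of $E'$ with $\nu(\partial y)=1$. This contradicts Proposition 7.

*Step 2: a realization can be made inessential.*

Let $W(J)$ be the image of $H_m(F_J)$ in $H_m(M)$. This system has rank at most $b$. The classes $[\phi(\partial\xi)]\in W(\lambda(\xi))$ form an $(m+1)$-cocycle. Kill it by Lemma 15, and correct $\phi$ on the $m$-simplices as in the proof of Lemma 17.

Now $\phi$ sends $m$-boundaries of $Q$ to boundaries in $M$, and this property persists under further morphisms. So $\phi$ defines classes
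$$\phi_*\in H^m(Q;H_m(M)),\qquad \theta_i\phi_*\in H^i(Q)\quad(0<i<m).$$
Kill these by $m$ more applications of Lemma 15, with constant coefficient systems. The resulting realization is inessential.

We have applied Lemma 15 exactly $m+1$ times, in degrees at most $m+1$ and with ranks at most $\max\{b,1\}$. So there is a constant $\kappa_2(m,b)$ such that an initial index of at least $\kappa_2(m,b)$ leaves a final index of at least $2m+1$. By Step 1, this cannot happen. ∎

*Proof of Theorem 3.* Let $L(m,b)=\kappa_1(m,b,\kappa_2(m,b))$. An induced subcomplex $N$ of $N(\mathcal F)$ is the nerve of a subfamily, and this subfamily satisfies the same hypotheses.

Suppose that $H_D(N)\ne0$ for some $D\ge L(m,b)$. Proposition 11 gives a model of index at least $D$. Lemma 17 then gives a model of index at least $\kappa_2(m,b)$ with an $m$-realization in $M$. This contradicts Lemma 18. ∎

## 6 Proofs of Theorem 4 and Proposition 5

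*Proof of Theorem 4.* Let $n>m$, and let $\phi$ be a homological almost-embedding of $\Delta_n^{(m)}$ in $M$. Let $N=\partial\Delta_n$. Let $Q$ be the simplicial set of $\partial\Delta_n$, and let $Q_i$ be the facet opposite the vertex $i$.

This is a model of $N$, in which two simplices are far exactly when their vertex sets are disjoint. So $|\operatorname{Far}(Q)|$ is the deleted product of $\Delta_n$, and $\operatorname{ind}Q=n-1$.

Let $F_J$ be the union of the supports of $\phi(\sigma)$ over the faces $\sigma$ of $\Delta_n^{(m)}$ that are disjoint from $J$. These sets form a carrier. Extending $\phi$ by zero on degenerate simplices gives an $m$-realization of $Q$. Lemma 18 now gives $n\le\kappa_2(m,b)$. ∎

*Proof of Proposition 5.* When $b=0$, all obstructions in the proof of Lemma 17 are zero, so every model has an $m$-realization. By Proposition 11 and the last statement of Lemma 18, the nerve of a subfamily has no homology above dimension $2m$. Thus the Leray number is at most $2m+1$.

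For sharpness, note that $\Delta_{2m+1}^{(m)}$ is a proper subset of the sphere $\partial\Delta_{2m+1}$, so it embeds in $\mathbb R^{2m}$. Let $F_i$ be the union of its faces that avoid the vertex $i$. Each nonempty intersection is the $m$-skeleton of a simplex, and so has no reduced homology below dimension $m$. The nerve is $\partial\Delta_{2m+1}$, whose Leray number is $2m+1$. ∎

## 7 Proof of Proposition 11

We cone off the links of a nontrivial cycle, and assemble the cones into one sphere around each $D$-face. A single such sphere need not consist of far pairs. We will see that the offending terms cancel when the spheres are summed against a cocycle.

Choose a simplicial $D$-cycle $z$ and a $D$-cocycle $\psi$ of $N$ with $\psi(z)=1$. Regard both as functions on the $(D+1)$-subsets of $[n]$ that vanish outside $N$. We write $\sigma+v$ for $\sigma\cup\{v\}$, and similarly $\sigma-v$.

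Let $Q$ be the classifying simplicial set of the poset of nonempty faces of $N$. Give the simplex $\sigma_0\subseteq\dots\subseteq\sigma_s$ the label $\sigma_0$. This is a model of $N$.

**Cones over links.** For $\sigma\subseteq[n]$ with $1\le|\sigma|\le D+1$, let $s=D+1-|\sigma|$ and
$$c_\sigma=\sum z(\sigma_s)\,[\sigma=\sigma_0\subset\sigma_1\subset\dots\subset\sigma_s]\in C_s(Q_\sigma),$$
where the sum is over chains of faces that grow by one vertex at each step. This is the cone over the subdivided link of $\sigma$ in $z$. We have
$$\epsilon(c_\sigma)=z(\sigma)\ \text{ if }|\sigma|=D+1,\qquad \partial c_\sigma=\sum_{v\notin\sigma}c_{\sigma+v}\ \text{ if }|\sigma|\le D. \tag{5}$$
Indeed, omitting $\sigma_0$ gives the stated sum. The terms that omit a middle set cancel in pairs. The terms that omit $\sigma_s$ cancel because $\partial z=0$.

**One sphere for each face.** Let $a$ be a $(D+1)$-subset of $[n]$, and consider the $(D+1)$-simplex on $a\cup\{*\}$, where $*$ is a new vertex. Define $g_a$ on its proper faces by
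$$g_a(A+*)=c_{a\setminus A}\quad(A\subsetneq a),\qquad g_a(A)=\sum_{v\in[n]\setminus a}c_{(a\setminus A)+v}\quad(\emptyset\ne A\subseteq a).$$

We check that $g_a$ is a chain map. For nonempty $A\subsetneq a$, equation (5) gives
$$\partial g_a(A+*)=\sum_{v\in A}g_a(A-v+*)+g_a(A).$$
For $|A|\ge2$, the terms of $\partial g_a(A)$ that have two vertices outside $a$ cancel in pairs. The remaining terms add up to $\sum_{v\in A}g_a(A-v)$, as required.

The image of every vertex has augmentation $z(a)$. This is clear for $*$. For $v'\in a$, it follows from $\partial z=0$, which gives $\sum_{v\notin a}z(a-v'+v)=z(a)$.

Let $E^\circ\subseteq C(Q)\otimes C(Q)$ be spanned by the tensors $\xi\otimes\xi'$ such that $\xi$ and $\xi'$ involve only faces of size at most $D+1$, and $|\lambda(\xi)\cup\lambda(\xi')|\ge D+2$. This is a free subcomplex.

Let $S,S'$ be disjoint nonempty faces of the simplex on $a\cup\{*\}$. At least one of them avoids $*$. So in every term of $g_a(S)\otimes g_a(S')$, the two labels together contain $a$ and a vertex outside $a$. Thus $g_a\otimes g_a$ maps the cellular chains of the deleted product equivariantly into $E^\circ$. It multiplies the augmentation by $z(a)^2=z(a)$.

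The deleted product is a $D$-sphere. Its only nonzero $D$-cycle is the sum of $S\otimes S'$ over the ordered partitions of $a\cup\{*\}$ into two nonempty parts, and this cycle has $\nu=1$. Its image $x_a$ is therefore an invariant $D$-cycle of $E^\circ$ with
$$\nu(x_a)=z(a). \tag{6}$$

**Summing the spheres.** For a $(D+2)$-subset $\rho$ of $[n]$, let
$$y_\rho=\sum_{\emptyset\ne\sigma\subsetneq\rho}c_\sigma\otimes c_{\rho\setminus\sigma}.$$
Expanding the definition of $g_a$ gives
$$x_a=(1+\tau)\sum_{v\notin a}\ \sum_{\emptyset\ne\sigma\subseteq a}c_\sigma\otimes c_{(a+v)\setminus\sigma}=\sum_{v\notin a}y_{a+v}.$$
Consequently,
$$x:=\sum_a\psi(a)\,x_a=\sum_{|\rho|=D+2}\Big(\sum_{v\in\rho}\psi(\rho-v)\Big)\,y_\rho .$$

If $\rho\in N$, the coefficient of $y_\rho$ is zero, because $\psi$ is a cocycle. If $\rho\notin N$, then $y_\rho\in E(Q)$. Hence $x$ is an invariant cycle of the free complex $E(Q)\cap E^\circ$, and $\nu(x)$ is the same whether it is computed in $E(Q)$ or in $E^\circ$. By (6),
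$$\nu(x)=\sum_a\psi(a)z(a)=1.$$
Proposition 7 now gives $\operatorname{ind}Q\ge D$. ∎

## 8 Future Directions

The conjecture of [5] remains open for general complexes with a forbidden homological minor. Our proof uses the ambient space only in Lemma 18, so it would suffice to extend that lemma.

An explicit value of $L(m,b)$ would also be of interest. The only constant that we cannot estimate is the order of nilpotence in Lemma 14. The complements of the singletons in a set of $b+2$ points show that $L(m,b)\ge b+1$, and we do not know whether linear growth in $b$ is the truth.

Finally, the proof relies on the finiteness of $\mathbb F$ and on its characteristic being $2$. We do not know whether Theorem 3 holds with rational coefficients.
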